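# Diagonal complements: a short proof, and a correction, of the theorems of Kallel and Saihi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel and Saihi state two theorems on configurations of points of multiplicity at most $d$ in a simplicial complex, one ordered and one unordered. We treat both by a single short induction. The ordered theorem follows at full strength from the connectivity of joins. The unordered theorem is false as stated, already for a star with four legs. We prove it whenever all vertex links have at most three components, show that this hypothesis is necessary, and give the optimal range in general.

## 1. Results

Let $\Delta^d(X,n)\subset X^n$ be the space of tuples in which no point occurs more than $d$ times. Let $B^d(X,n)$ be its image in $SP^nX=X^n/\mathfrak S_n$. The space $X$ has *local homotopical dimension* $r$ if each point $x$ has arbitrarily small open neighbourhoods $V$ with $V\setminus x$ $r$-connected.

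### Previous work

The main statements of Kallel and Saihi [KS, Theorems 1.1 and 1.2] are as follows.

**(U)** If $X$ is a connected finite simplicial complex other than a point and $d,n\ge2$, then $\pi_iB^d(X,n)\cong\pi_iSP^nX$ for $i\le 2d-2$. In particular $\pi_1B^d(X,n)\cong H_1(X;\mathbb Z)$. If $X$ is simply connected and $d\le n$, then $\pi_iB^d(X,n)\cong\tilde H_i(X;\mathbb Z)$ for $i\le2d-2$.

**(O)** If $X$ is a locally finite simplicial complex of local homotopical dimension $r\ge0$ and $d\ge1$, then $\pi_i\Delta^d(X,n)\cong\pi_i(X)^n$ for $i\le rd+2d-2$.

Their argument for (U) uses a scanning theorem, injectivity of stabilization in homology, equivariant compact retracts and Smale's Vietoris theorem. Their separate argument for (O) analyses a filtered homotopy colimit. I know of no other proof in this generality, and of no earlier correction.

### Statement (U) is false

**Example.** Let $d\ge2$ and let $u_1,\dots,u_{d+2}$ be the standard basis of $\mathbb R^{d+2}$. Consider the star and the $d$-sphere
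$$T=\bigcup_i\,[0,1]u_i,\qquad S=\Big\{t\in\mathbb R^{d+2}:\ \sum_i t_i=1,\ \min_i t_i=0\Big\}.$$
For $t\in S$, let $s(t)$ be the multiset $\{t_1u_1,\dots,t_{d+2}u_{d+2}\}$ with one copy of $0$ deleted. Its $d+1$ points are not all equal, and $s$ is continuous on each facet of $S$. This gives a map $s:S\to B^d(T,d+1)$.

Conversely, the vector sum of a configuration in $B^d(T,d+1)$ is nonzero and nonnegative. It has a zero coordinate, since there are more legs than points. Dividing by the sum of its coordinates gives a map $\rho:B^d(T,d+1)\to S$ with $\rho s=\mathrm{id}$.

Hence $\pi_dB^d(T,d+1)\ne0$. But $T$ and $SP^{d+1}T$ are contractible, and $d\le2d-2$. So (U) fails for every $d\ge2$. ∎

Thus (U) cannot be proved as printed. We prove (O) in full and the sharp form of (U).

### What is new

A pair $(Z,W)$ is *$c$-connected* if every map $(D^i,S^{i-1})\to(Z,W)$ with $0\le i\le c$ is homotopic rel $S^{i-1}$ to a map into $W$. Then $\pi_iW\to\pi_iZ$ is bijective for $i<c$ and onto for $i=c$.

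**Theorem 1.** *Under the hypotheses of* (O), *the pair $(X^n,\Delta^d(X,n))$ is $(rd+2d-1)$-connected. In particular* (O) *holds.*

Let $q(X)$ be the largest number of components of the link of a vertex of $X$. Put
$$e(d,q)=\min\{2d-2,\ \max\{d-1,\ 2d+1-q\}\}.$$

**Theorem 2.** *Let $X$ be a connected finite simplicial complex other than a point, let $d,n\ge2$, and let $e=e(d,q(X))$. Then $(SP^nX,B^d(X,n))$ is $(e+1)$-connected. Moreover:*

- *$\pi_1B^d(X,n)\cong H_1(X;\mathbb Z)$;*
- *if $X$ is simply connected and $d\le n$, then $\pi_iB^d(X,n)\cong\tilde H_i(X;\mathbb Z)$ for $i\le e$.*

If $q(X)\le3$, then $e=2d-2$ and all of (U) holds. This covers manifolds, all complexes without local cut points, and graphs of valence at most three. The assertion of (U) about $\pi_1$ needs no extra hypothesis.

**Theorem 3.** *Let $d\ge2$.*

(a) *If $X$ is as in Theorem 2 and $q(X)\ge d+2$, then $\pi_dB^d(X,d+1)\to\pi_dSP^{d+1}X$ is not injective. Consequently, the inclusions induce the isomorphisms in* (U) *for all $d,n\ge2$ if and only if $q(X)\le3$.*

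(b) *For every $q\ge1$ there is a contractible finite complex $X$ with $q(X)=q$ and $\pi_{e(d,q)+1}B^d(X,d+1)\neq0$.*

The simplification is to induct on $n$, which leaves only the thin diagonal to examine. Its normal links are explicit joins, or their quotients by $\mathfrak S_n$, and they do not depend on $d$. None of the machinery listed above is needed, and no result of [KS] is assumed. Sections 2–4 prove Theorems 1 and 2. Section 5 concerns only optimality.

## 2. Reduction to the thin diagonal

Three facts follow directly from the definition:

- A product $(Z\times Z',W\times W')$ of $c$-connected pairs is $c$-connected.
- If $(Z,W)$ and $(W,W')$ are $c$-connected, so is $(Z,W')$.
- For contractible $Z$, the pair $(Z,W)$ is $c$-connected exactly when $W$ is $(c-1)$-connected.

Like [KS, §4], we use product neighbourhoods and the following standard localization principle (see [Kl], [To]). We include its proof.

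**Lemma 4.** *Let $W$ be open in a metrizable space $Z$. Suppose each point of $Z\setminus W$ has arbitrarily small open neighbourhoods $V$ with $(V,V\cap W)$ $c$-connected. Then $(Z,W)$ is $c$-connected.*

*Proof.* Call an open set $V$ good if $(V,V\cap W)$ is $c$-connected. Open subsets of $W$ are good, so the good sets form a basis. By paracompactness there are covers $\mathcal V_0,\dots,\mathcal V_c$ by good sets, each a star-refinement of the next.

Given $f:(D^i,S^{i-1})\to(Z,W)$ with $i\le c$, triangulate $D^i$ so that each simplex maps into a member of $\mathcal V_0$. We build a homotopy $F$ from $f$ to a map into $W$, stationary on $S^{i-1}$, by induction over simplices. We arrange that $F(\tau\times I)$ lies in a member of $\mathcal V_{\dim\tau}$.

Let $\tau\not\subset S^{i-1}$ be a $j$-simplex whose proper faces have been treated. By star-refinement, $F$ maps the $j$-disc $\tau\times0\cup\partial\tau\times I$ into some $V\in\mathcal V_j$. It maps the boundary of this disc into $W$. Since $V$ is good, $F$ extends to a map $\tau\times I\to V$ with $F(\tau\times1)\subset W$. ∎

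Write $CL$ for the open cone on a finite complex $L$, with apex $o$. We use the conventions $C\emptyset=\{o\}$, $S^{-1}=\emptyset$ and $L*\emptyset=L$. Recall that $CL\times CL'\cong C(L*L')$.

Let $X$ be locally finite, and let $x$ be interior to a $k$-simplex $\sigma$ with link $L$. Then $x$ has arbitrarily small open neighbourhoods
$$V\cong\mathbb R^k\times CL\cong C\Lambda,\qquad \Lambda=S^{k-1}*L,$$
which meet the $k$-skeleton $X^{(k)}$ exactly in $\mathbb R^k\times o\subset\operatorname{int}\sigma$. Splitting off the centre of mass in $(\mathbb R^k)^a$ gives an $\mathfrak S_a$-equivariant homeomorphism
$$V^a\cong\mathbb R^k\times CJ_a,\qquad J_a=S^{k(a-1)-1}*L^{*a}.\tag{1}$$
Under it, the diagonal copy of $V\cap X^{(k)}$ becomes $\mathbb R^k\times o$. The sphere in (1) is the $k$-fold join of the boundary of an $(a-1)$-simplex, so $\mathfrak S_a$ acts simplicially on $J_a$. If we forget the action, we can regroup the factors:
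$$J_a\cong\Lambda^{*(a-1)}*L.\tag{2}$$

Fix $d$. The following notation lets us treat both cases together.

| | $P_n(U)$ | $Q_n(U)$ | $N_a(\sigma)$ |
|---|---|---|---|
| ordered | $U^n$ | $\Delta^d(U,n)$ | $J_a$ |
| unordered | $SP^nU$ | $B^d(U,n)$ | $J_a/\mathfrak S_a$ |

**Proposition 5.** *Suppose $N_a(\sigma)$ is $(c-1)$-connected for all simplices $\sigma$ and all $d<a\le n$. Then $(P_n(U),Q_n(U))$ is $c$-connected for every open $U\subset X$.*

*Proof.* Induct on $n$. For $n\le d$ the two spaces are equal, so let $n>d$. Since discs are compact, we may assume that $U$ is relatively compact, and hence lies in some $X^{(m)}$.

Let $\delta:U\to P_n(U)$ be the diagonal and put $Z_k=P_n(U)\setminus\delta(U\cap X^{(k)})$. We apply Lemma 4 to each inclusion in the chain of open sets
$$Q_n(U)\subset Z_m\subset\dots\subset Z_0\subset Z_{-1}=P_n(U).$$

A point of $Z_m$ consists of distinct points $x_j$ with multiplicities $n_j<n$. Small disjoint open sets $U_j\ni x_j$ give a neighbourhood $\prod_jP_{n_j}(U_j)$ in $Z_m$, which meets $Q_n(U)$ in $\prod_jQ_{n_j}(U_j)$. This pair is $c$-connected by induction. Hence so is $(Z_m,Q_n(U))$.

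A point of $Z_{k-1}\setminus Z_k$ is $\delta(x)$, with $x$ interior to a $k$-simplex $\sigma$. By (1), its small neighbourhoods $P_n(V)\subset Z_{k-1}$ satisfy
$$\big(P_n(V),\,P_n(V)\cap Z_k\big)\cong\mathbb R^k\times\big(CN_n(\sigma),\,CN_n(\sigma)\setminus o\big).$$
This pair is $c$-connected by hypothesis. Hence so is $(Z_{k-1},Z_k)$. ∎

## 3. Proof of Theorem 1

First, each $\Lambda$ is $r$-connected. Indeed, choose an open $V'$ with $x\in V'\subset V$ and $V'\setminus x$ $r$-connected. Then choose a smaller concentric cone $V''\subset V'$. The homotopy equivalence $V''\setminus x\to V\setminus x\simeq\Lambda$ factors through $V'\setminus x$, which proves the claim.

The join of a $p$-connected and a $p'$-connected complex is $(p+p'+2)$-connected. So by (2), $J_a$ is $\big((a-1)(r+2)-2\big)$-connected. For $a>d$ it is therefore $(rd+2d-2)$-connected. Apply Proposition 5. ∎

## 4. Proof of Theorem 2

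We need the connectivity of $N_a(\sigma)=J_a/\mathfrak S_a$. Estimates of this kind go back to Nakaoka [N] and Dold–Puppe [DP]; see also [K, Theorem 1.3 and Proposition 1.4] and [KK]. We prove what we need directly, by sorting points along a coordinate as in [FN] and counting the points in each cell as in [Tr, Appendix].

Fix a field $\mathbb F$. For a locally compact space $Z$, let $h(Z)$ be the least $i$ for which the compactly supported cohomology $H^i_c(Z;\mathbb F)$ is nonzero, or $\infty$ if there is none. The Künneth formula and the long exact sequence of a closed subset give two rules:

- $h(Z\times Z')=h(Z)+h(Z')$.
- Suppose $Z$ has a finite filtration by closed sets, and each successive difference is a topological disjoint union of pieces. Then $h(Z)$ is at least the minimum of $h$ over the pieces.

**Lemma 6.** *Let $Y$ be a finite CW complex with a single vertex $*$, and let $a\ge1$. Then*
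$$h\big(SP^a(Y\setminus *)\big)\ \ge\ 2a+\min_E\sum_{\varepsilon\in E}(\dim\varepsilon-2),$$
*where $E$ runs over the nonempty sets of at most $a$ cells of positive dimension.*

*Proof.* We first treat one cell, showing by induction on $k\ge1$ that
$$h(SP^a\mathbb R^k)\ge2a+k-2\quad\text{for all }a\ge1.\tag{3}$$
The space $SP^a\mathbb R\cong\mathbb R\times[0,\infty)^{a-1}$ has $h=1$ if $a=1$, and $h=\infty$ otherwise. For $k\ge2$, filter by the number $p$ of distinct values of the last coordinate. The pieces are $\mathbb R^p\times\prod_{j=1}^pSP^{a_j}\mathbb R^{k-1}$, where $a_j\ge1$ points take the $j$-th smallest value. Each piece has
$$h\ \ge\ p+\sum_j(2a_j+k-3)=2a+p(k-2)\ \ge\ 2a+k-2.$$

For general $Y$, filter by the sum, over the $a$ points, of the dimension of the open cell containing the point. The pieces are products $\prod_{\varepsilon\in E}SP^{a_\varepsilon}\mathbb R^{\dim\varepsilon}$ with $a_\varepsilon\ge1$ and $\sum a_\varepsilon=a$. Apply (3) to each factor. ∎

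**Lemma 7.** *Let $X$ be as in Theorem 2 and let $a\ge3$. Every $N_a(\sigma)$ is simply connected. Moreover:*

(i) *if $\dim\sigma\ge1$, it is $(2a-4)$-connected;*

(ii) *if $\sigma$ is a vertex whose link has $q$ components, it is $\max\{a-2,\,2a-q-1\}$-connected.*

*Proof.* Keep the notation $k,L,\Lambda,V$ of Section 2. Note that $L\neq\emptyset$ when $k=0$.

*Simple connectivity.* If $k=1$ and $L=\emptyset$, then $N_a(\sigma)$ is homotopy equivalent to the convex set $\{y_1\le\dots\le y_a,\ y_1<y_a\}$. Otherwise $J_a$ is either a sphere of dimension at least $3$ or, by (2), a join of at least three nonempty complexes. So $J_a$ is simply connected.

Each transposition has a fixed point in $J_a$, because $a\ge3$ and so it fixes a nonconstant tuple in $V^a$. As in [KS, §2], we conclude by Armstrong's theorem [A]: if a finite group acts simplicially on a simply connected finite complex and is generated by elements with fixed points, then the quotient is simply connected.

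*Homology.* Let $V^+$ be the one-point compactification of $V$. Then $(SP^aV)^+=(V^+)^{\wedge a}/\mathfrak S_a$, whose homotopy type depends only on the based homotopy type of $V^+$. Also $SP^aV\cong\mathbb R^k\times CN_a(\sigma)$ by (1). Thus, for any finite CW complex $Y\simeq V^+$ with one vertex,
$$\tilde H^i(N_a(\sigma);\mathbb F)\cong H_c^{i+k+1}(SP^aV;\mathbb F)\cong H_c^{i+k+1}(SP^a(Y\setminus *);\mathbb F).\tag{4}$$

In case (i), identify $V$ with the open star of $\sigma$ and take $Y=V^+$. Besides its vertex, $Y$ has one cell for each simplex containing $\sigma$. One of these has dimension $k$, and the others have dimension at least $k+1\ge2$. Lemma 6 gives $h\ge2a+k-2$, so (4) vanishes for $i\le2a-4$.

In case (ii), $V^+$ is the unreduced suspension of $L$. Collapse a spanning tree in each component of $L$, suspend, and collapse one of the $q$ resulting edges. This gives a model $Y$ with one vertex and $q-1$ edges. Lemma 6 gives $h\ge2a-\min\{a,q-1\}$, so (4) vanishes for $i\le\max\{a-2,2a-q-1\}$.

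These bounds hold over every field, and $N_a(\sigma)$ is a compact polyhedron. So its reduced integral homology vanishes in the same ranges. The Hurewicz theorem finishes the proof. ∎

*Proof of Theorem 2.* For $a\ge d+1$, Lemma 7 shows that every $N_a(\sigma)$ is $e$-connected. By Proposition 5, the pair $(SP^nX,B^d(X,n))$ is $(e+1)$-connected.

The two remaining assertions now concern only $SP^nX$. Since $e\ge1$, the first follows from the classical isomorphism $\pi_1SP^nX\cong H_1(X;\mathbb Z)$ for connected $X$ and $n\ge2$ (see [KT, Theorem 1.1]).

If $X$ is simply connected, it is homotopy equivalent to a finite complex $Y$ with one vertex and no edges [H, Proposition 4C.1]. All $SP^aY$ are simply connected, and $SP^aY\setminus SP^{a-1}Y=SP^a(Y\setminus *)$. By Lemma 6 and the relative Hurewicz theorem, $(SP^aY,SP^{a-1}Y)$ is $(2a-1)$-connected. Hence, for $i\le2n$,
$$\pi_iSP^nX\cong\pi_iSP^\infty Y\cong\tilde H_i(X;\mathbb Z),$$
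where the last step is the Dold–Thom theorem [H, §4.K]. This range includes $i\le e$ when $d\le n$. ∎

## 5. Optimality

*Proof of Theorem 3(a).* We detect the sphere of the Example by a map of Abel–Jacobi type. Choose a vertex $v$ whose link is a disjoint union of nonempty subcomplexes $L_1,\dots,L_{d+2}$. An edge from $v$ to each $L_i$ gives an embedding $T\subset X$. Hence we get a map $s:S\to B^d(X,d+1)$. It is null-homotopic in $SP^{d+1}X$, since it factors through $SP^{d+1}T$.

Put $\mathbf 1=(1,\dots,1)$ and $R=\mathbb R^{d+2}/\mathbb R\mathbf 1$. Let $\Gamma\subset R$ be the lattice generated by the $u_i-u_j$. Define $\phi:X\to R/\Gamma$ on the closed star of $v$ by
$$\phi\big((1-t)v+ty\big)=[tu_i]\qquad(y\in L_i,\ 0\le t\le1),$$
and elsewhere by the constant value $[u_1]=\dots=[u_{d+2}]$. Summing $\phi$ over a configuration defines $\Phi:SP^{d+1}X\to R/\Gamma$.

We claim that $\Phi$ vanishes only when all the points equal $v$. The value of $\Phi$ is represented by a vector $w=\sum_{j=1}^{d+1}t_ju_{i_j}$ with $0\le t_j\le1$, where $t_j=0$ only if the $j$-th point is $v$. Suppose $w=\gamma+\lambda\mathbf 1$, with $\gamma$ an integer vector of coordinate sum zero. Some coordinate of $w$ is zero, so $\lambda\in\mathbb Z$. Summing coordinates gives $\lambda(d+2)=\sum t_j\in[0,d+1]$. Thus $\lambda=0$ and all $t_j=0$, as claimed.

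So $\Phi$ maps $B^d(X,d+1)$ into $(R/\Gamma)\setminus0$. The composite $\Phi s$ lifts to the projection $S\to R\setminus\Gamma$. This lift is the boundary of a simplex with $0$ in its interior, so it is essential. By homotopy lifting, $\Phi s$ is essential, and therefore so is $s$.

The last sentence of (a) follows from the case $d=2$ and Theorem 2. ∎

Even for a fixed $X$ and $d$, our reduction loses nothing in the range of (U).

**Proposition 8.** *Let $X$ be as in Theorem 2, let $d\ge2$, and let $c\le2d-1$. The pairs $(SP^aX,B^d(X,a))$ with $a\le n$ are all $c$-connected if and only if $N_a(v)$ is $(c-1)$-connected for all vertices $v$ and all $d<a\le n$.*

*Proof.* Sufficiency is Proposition 5 with Lemma 7(i).

For necessity, let $n>d$ and assume by induction that the condition holds for $a<n$. The proof of Proposition 5, with $U=X$, uses $N_n(v)$ only in passing from $Z_0$ to $Z_{-1}$. So $(Z_0,B^d(X,n))$ is $c$-connected. Excision and the exact sequence of the triple give
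$$\bigoplus_v\tilde H_{i-1}(N_n(v))\cong H_i(SP^nX,Z_0)=0\qquad(i\le c).$$
Each $N_n(v)$ is simply connected, so the Hurewicz theorem applies. ∎

*Proof of Theorem 3(b).* Put $e=e(d,q)$. If $q\ge d+2$, apply (a) to the star with $q$ legs.

If $q\le3$, let $X\subset\mathbb C$ consist of $q$ triangles meeting only in a common vertex. Choose an open round disc $D\subset X$. The homotopy equivalence $B^d(D,d+1)\to B^d(\mathbb C,d+1)$ factors through $B^d(X,d+1)$. Centring a configuration and taking the monic polynomial with those roots gives $B^d(\mathbb C,d+1)\cong\mathbb C\times(\mathbb C^d\setminus0)$. Hence $\pi_{2d-1}B^d(X,d+1)\ne0$.

If $4\le q\le d+1$, let $X$ be the closed cone, with apex $v$, on the disjoint union of a circle and $q-1$ points. In (4) we may take $Y=S^2\vee\bigvee^{q-1}S^1$. The configurations with exactly one point on each circle form a component
$$\mathbb R^{q-1}\times SP^{d+2-q}\mathbb C\cong\mathbb R^{e+2}$$
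of $SP^{d+1}(Y\setminus *)$. Thus $\tilde H^{e+1}(N_{d+1}(v);\mathbb F)\neq0$. Since $e+2\le2d-1$, Proposition 8 shows that $(SP^{d+1}X,B^d(X,d+1))$ is not $(e+2)$-connected. It is $(e+1)$-connected by Theorem 2, and $SP^{d+1}X$ is contractible. So $\pi_{e+1}B^d(X,d+1)\ne0$. ∎

**Remark (the gap in [KS]).** The argument in [KS, §6] maps a local configuration space to a contractible space by a non-proper map with highly connected fibres. To apply Smale's theorem, it asserts that these properties survive restriction to a compact deformation retract. For the four-legged star and $d=2$, the original fibres are the spaces $B^2$ of a tripod, which are indeed $2$-connected by Theorem 2. The Example shows that the restriction step fails.
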